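\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Free}{\mathsf{F}_2}
\newcommand{\Nb}{\mathcal{N}}

\begin{document}

\title{Non-invariance of amenability under sublinear biLipschitz equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sublinear biLipschitz equivalences (SBE) are defined like quasiisometries, except that the additive error may grow sublinearly with the distance to a base-point. We prove that they do not preserve amenability of finitely generated groups, which answers a question of Cornulier. A two-generated (locally finite)-by-cyclic group is SBE to the lamplighter group $(\Z/3\Z)\wr\Free$ with logarithmic error, and the logarithm is optimal for this group. Other elementary amenable groups are SBE to groups containing $\Free$, with an error that tends to infinity as slowly as prescribed.
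\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Main definitions and results}

Cornulier singled out the maps between metric spaces that induce biLipschitz homeomorphisms between asymptotic cones \cite{CorCones}, and later studied them as an equivalence relation on groups \cite{CorSBE}. In a pointed metric space, write $|x|$ for the distance from $x$ to the base-point, and write $r\vee s$ for $\max\{r,s\}$.

\begin{definition}\label{def:sbe}
A function $u:\R_{\geqslant0}\to\R_{\geqslant1}$ is \emph{admissible} if it is nondecreasing, $u(2r)=O(u(r))$ and $u(r)=o(r)$. Given such a function, a map $f:X\to Y$ between pointed metric spaces is an \emph{$O(u)$-SBE} if there is $\lambda\geqslant1$ such that, for all $x,x'\in X$ and $y\in Y$,
\begin{gather*}
\lambda^{-1}d(x,x')-\lambda u(|x|\vee|x'|)\leqslant d(f(x),f(x'))\leqslant\lambda d(x,x')+\lambda u(|x|\vee|x'|),\\
d(y,f(X))\leqslant\lambda u(|y|).
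\end{gather*}
An \emph{SBE} is an $O(u)$-SBE for some admissible $u$.
\end{definition}

Finitely generated groups carry word metrics and are pointed at the identity. For bounded $u$ one recovers quasiisometries, which preserve amenability by F{\o}lner's criterion.

Several quasiisometry invariants of groups survive when $u$ is unbounded. Cornulier proved this for hyperbolicity, for the space of ends, and for polynomial and subexponential growth. He raised the question for amenability among groups \cite[\S1.B and \S3]{CorSBE}. He also observed that amenability is not preserved among graphs of bounded valency, since one can make a regular tree amenable by attaching segments of slowly growing length \cite[Example 3.1]{CorSBE}. That construction relies on the inhomogeneity of the resulting graph. We show that the answer is negative for groups too.

Let $C=\Z/3\Z$ and let $\Free$ be the free group of rank two. Let $T$ be the $4$-regular tree with a distinguished end, so that each vertex has a parent and three children, which we label by $C$. Let $H$ be the group of automorphisms of $T$ generated by a label-preserving translation of length one and by the rotation of the three subtrees below a vertex of its axis (see \ref{subsec:H}). It is an extension of a locally finite group, a wreath power in the sense of P.~Hall \cite{HallWreath}, by $\Z$. In particular it is elementary amenable.

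\begin{theoremintro}\label{thm:log}
There is a bijection from $H$ to $C\wr\Free$ which is an $O(\log)$-SBE. Conversely, if $H$ is $O(u)$-SBE to a non-amenable finitely generated group, then $\log r=O(u(r))$.
\end{theoremintro}

Olshanskii, Osin and Sapir constructed amenable groups, not virtually cyclic, one of whose asymptotic cones is a real tree \cite{OOS}. Theorem \ref{thm:log} concerns all scales at once. By \cite[Proposition 2.9]{CorCones} it has the following consequence.

\begin{corollary*}
For every nonprincipal ultrafilter and every scaling sequence tending to infinity, the asymptotic cones of the amenable group $H$ and of the non-amenable group $C\wr\Free$ are biLipschitz homeomorphic.
\end{corollary*}

The logarithm in Theorem \ref{thm:log} comes from an isoperimetric property of $H$. Let $R(r)$ denote the closed ball of radius $r$ around the base-point of a space $R$, and $\Nb_\Delta(F)$ the closed $\Delta$-neighborhood of a subset $F$.

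\begin{definition}\label{def:expanding}
A pointed metric space $R$ with finite balls is \emph{$u$-expanding} if there is $K\geqslant1$ such that for every $r\geqslant0$, every integer $k\geqslant u(r)$ and every $F\subset R(r)$,
\[
\#\Nb_{Kk}(F)\geqslant2^k\,\#F .
\]
\end{definition}

A group that is $O(u)$-SBE to a non-amenable group must be $u$-expanding (Proposition \ref{prop:necessary}). The proof rests on the fact that an $O(u)$-SBE changes cardinalities at radius $r$ by a factor $e^{O(u(r))}$ at most. Estimates of this kind were used by Cornulier for growth \cite{CorSBE} and by Pallier for the dimension of boundaries \cite{Pallier}. In the other direction, we turn any $u$-expanding amenable group into an amenable group that is $O(u)$-SBE to a non-amenable one (Theorem \ref{thm:main} and Lemma \ref{lem:inherit}). It follows that no unbounded error is small enough to preserve amenability.

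\begin{theoremintro}\label{thm:slow}
Let $u$ be an unbounded admissible function. There are finitely generated groups $G$ and $G'$, and a bijection $G\to G'$ which is an $O(u)$-SBE, such that $G$ is elementary amenable and $G'$ contains $\Free$.
\end{theoremintro}

The group $G$ necessarily depends on $u$ (Remark \ref{rem:depends}). Our groups $G'$ are wreath products over $\Free$, hence not finitely presented \cite{Baumslag}. We do not decide the question for finitely presented groups.

\subsection*{Method}

An element of $C\wr\Free$ is a position in $T$ together with a finitely supported configuration of lamps. An element of $H$ is the same thing, with the constraint that the lamps on the ray from the position to the end of $T$ are off. Our equivalence stores the values of these lamps, reversibly, in the subtrees that hang from the ray.

The description of $H$ is close to Le Boudec's comparison of groups with almost prescribed local action on a tree with lamplighter groups \cite{LeBoudec}. The storage uses the marriage theorem, as in Whyte's construction of bijections on non-amenable spaces \cite{Whyte}. Related constructions on amenable groups, with a cost that grows with the distance to the base-point, are due to Nowak and \v{S}pakula \cite{NowakSpakula}. The difficulty here is to organize the matchings across scales so that their total cost stays proportional to the length of the ray.

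\tableofcontents

\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\section{Background}

\subsection{Admissible functions and equivalences}

Let $u$ be admissible. The following estimates are immediate from the definition, and we use them freely:
\begin{itemize}
\item $u(r+r')=O(u(r)+u(r'))$;
\item $u(Ar+A)=O(u(r))$ for every fixed $A$;
\item for every $\varepsilon>0$, the function $u(r)-\varepsilon r$ is bounded above.
\end{itemize}
A composition of $O(u)$-SBEs is an $O(u)$-SBE. For every $O(u)$-SBE $f:X\to Y$ there is an $O(u)$-SBE $f':Y\to X$ with $d(f'f(x),x)=O(u(|x|))$. See \cite[Propositions 2.2 and 2.4]{CorSBE}.

If $R$ is $u$-expanding and $u\leqslant Au'$ for an integer $A$, then $R$ is $u'$-expanding: apply Definition \ref{def:expanding} with $Ak$ in place of $k$. Thus both definitions are insensitive to a rescaling of $u$.

\subsection{A matching lemma}

A \emph{partial bijection} from a set to another is a bijection from a subset of the first, its domain, onto a subset of the second, its range.

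\begin{lemma}\label{lem:matching}
Let $R$ be a metric space with finite balls, and let $L\subset R$ be a finite subset containing a point $0$. Let $U,V$ be finite sets with at least two elements each, and let $\xi_0\in U$, $\eta_0\in V$. Assume that, for some $\Delta\geqslant0$,
\[
\#\Nb_\Delta(F)\geqslant(\#U\vee\#V)\,\#F\qquad\text{for all }F\subset L.
\]
Then there is a partial bijection $\theta$ from $U\times R$ to $V\times R$ such that
\begin{enumerate}
\item $\theta$ moves the $R$-coordinate by at most $2\Delta$;
\item its domain contains $U\times L$ and its range contains $V\times L$;
\item for $s\notin L$, its domain does not contain $U\times\{s\}$ and its range does not contain $V\times\{s\}$;
\item $\theta(\xi_0,0)=(\eta_0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subset of $U\times L$ with projection $F\subset L$ has at most $\#U\,\#F\leqslant\#\Nb_\Delta(F)$ elements. By the marriage theorem \cite{HallMarriage} there is an injection $U\times L\to\{\eta_0\}\times R$ moving the $R$-coordinate by at most $\Delta$. View it as a set of red edges in a bipartite graph with sides $U\times R$ and $V\times R$. In the same way an injection $V\times L\to\{\xi_0\}\times R$ gives a set of blue edges.

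We merge the two matchings as in \cite{MD}. Their union consists of finitely many alternating paths and cycles, a cycle having possibly length two. A vertex of $U\times L$ with no blue edge is an end of a path whose edge at that end is red. A vertex of $V\times L$ with no red edge is an end of a path whose edge at that end is blue. No component contains vertices of both kinds, because a path with end edges of different colors has even length, and so has both ends on the same side.

Keep the blue edges in the components that contain a vertex of the second kind, and the red edges in the others. The resulting matching $\theta$ satisfies (2). It satisfies (3) because over $s\notin L$ only $(\xi_0,s)$ and $(\eta_0,s)$ can lie on an edge. Finally, exchange the values of $\theta$ at $(\xi_0,0)$ and at $\theta^{-1}(\eta_0,0)$. This gives (4), keeps the domain and the range, and at most doubles the displacement.
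\end{proof}

\section{Two groups over a tree}

In this section $B$ is a group with a finite symmetric generating set and word metric $d_B$. Theorem \ref{thm:log} only needs $B=\{1\}$.

\subsection{The lamplighter space}

The vertices of $T$ are the finitely supported maps $v:\Z\cap(-\infty,m]\to C$, for $m\in\Z$. We think of them as left-infinite words, and call $h(v)=m$ the \emph{level} of $v$. The children of $v$ are the words $vz$ with $z\in C$, and edges join vertices to their children. This is a $4$-regular tree.

Let $o_m$ be the zero word of level $m$, and let $o=o_0$. Let $T_v$ be the subtree formed by $v$ and its descendants. The subtrees $T_{o_{-j}}$, $j\geqslant 0$, exhaust $T$. We identify $T_v$ with $T_o$ by $v\omega\leftrightarrow o\omega$, for finite words $\omega$.

Let $Y_B$ be the set of triples $x=(q,c,b)$, where $q$ is a vertex, called the \emph{position}, and $c:T\to C$, $b:T\to B$ are finitely supported maps, called the \emph{lamps}. The base-point is $x_0=(o,0,1)$. For $x=(q,c,b)$ and $x'=(q',c',b')$, let $S(x,x')$ be the smallest subtree that contains $q$, $q'$ and every vertex where the lamps of $x$ and $x'$ differ. Write $\|S\|$ for the number of edges of a subtree $S$, and set
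\begin{equation}\label{eq:D}
D(x,x')=\|S(x,x')\|+\#\{v:c(v)\neq c'(v)\}+\sum_{v}d_B(b(v),b'(v)).
\end{equation}
This is a metric, since $S(x,x'')\subset S(x,x')\cup S(x',x'')$.

Identify $T$ with the Cayley graph of $\Free$, with $o$ at the identity. Then $Y_B$ is identified with $(C\times B)\wr\Free$. The shortest walk from $q$ to $q'$ through all the vertices of $S(x,x')$ has length between $\|S(x,x')\|$ and $2\|S(x,x')\|$. Hence the standard word metric of this wreath product lies between $D$ and $2D$.

We shall use two subspaces of $Y_B$:
\begin{align*}
X_B&=\{(q,c,b): c(v)=0\text{ for every strict ancestor $v$ of }q\},\\
R_B&=\{(o,c,b): c\text{ and $b$ are supported in }T_o\}.
\end{align*}

\subsection{The amenable groups}\label{subsec:H}

Define $H$ as the set of automorphisms $g$ of $T$ for which there is a finitely supported map $\pi_g:T\to C$ with
\begin{equation}\label{eq:portrait}
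g(vz)=g(v)\bigl(z+\pi_g(g(v))\bigr)\qquad(v\in T,\ z\in C).
\end{equation}
The right-hand side is the word $g(v)$ followed by one letter. One has $\pi_{gg'}=\pi_g+\pi_{g'}\circ g^{-1}$ and $\pi_{g^{-1}}=-\pi_g\circ g$, so $H$ is a group.

The group $H$ contains the shift $t$, given by $(tv)(i)=v(i-1)$, for which $\pi_t=0$ and $t(o)=o0$. It also contains the rotation $a$, given by $a(oz\omega)=o(z+1)\omega$ and fixing all other vertices, for which $\pi_a$ is the indicator function of $o$. Set
\[
G_B=B^{(T)}\rtimes H,
\]
where $H$ permutes the factors of the direct sum $B^{(T)}$.

For a vertex $q$, define $\epsilon_q:T\to C$ as follows. If $v$ is a strict ancestor of $q$, then $\epsilon_q(v)$ is the letter $z$ such that $q\in T_{vz}$. Otherwise $\epsilon_q(v)=0$. This map has finite support.

\begin{lemma}\label{lem:model}
The map $(b,g)\mapsto\bigl(g(o),\ \pi_g-\epsilon_{g(o)},\ b\bigr)$ is a bijection from $G_B$ onto $X_B$. The group $G_B$ is generated by $a$, $t$ and the generators of the copy of $B$ at $o$, and the corresponding word metric $d$ satisfies $\frac12D\leqslant d\leqslant5D$.
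\end{lemma}

\begin{proof}
Let $g\in H$ and $q=g(o)$, and let $q_j$ be the $j$-th ancestor of $q$. Then $g(o_{-j})=q_j$. Applying \eqref{eq:portrait} to $o_{-j}0=o_{-j+1}$ shows that $\pi_g=\epsilon_q$ on the strict ancestors of $q$.

Conversely, let $q$ be a vertex and let $\pi$ be a finitely supported map with this property. For each $j$ there is a unique isomorphism $T_{o_{-j}}\to T_{q_j}$ satisfying \eqref{eq:portrait} with $\pi$ in place of $\pi_g$. These isomorphisms extend one another, so they define the unique $g\in H$ with $g(o)=q$ and $\pi_g=\pi$. This proves the first assertion.

By the formula for $\pi_{gg'}$, right multiplication acts on $(q,c,b)\in X_B$ as follows.
\begin{itemize}
\item A generator of $B$ multiplies $b(q)$ on the right, and $a^{\pm1}$ adds $\pm1$ to $c(q)$.
\item $t$ moves the position to the child $qz$, where $z=c(q)$, and resets $c(q)$ to $0$.
\item If $q=vz$, then $t^{-1}$ moves the position to $v$ and sets $c(v)=z$.
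\end{itemize}
Each of these moves has $D$-length at most $2$, so $D\leqslant2d$.

Now let $x\neq x'$ in $X_B$, and let $S=S(x,x')$. Follow a walk in $S$ from $q$ to $q'$, of length at most $2\|S\|$, that visits every vertex of $S$. A step to the parent is realized by $t^{-1}$. A step to a prescribed child is realized by $t$, preceded by at most one letter $a^{\pm1}$. These moves only change lamps at visited vertices. Set the $B$-lamps to their final values along the way.

Consider the last departure from a vertex $v\neq q'$ of $S$. If it goes to a child, then $v$ is a strict ancestor of $q'$, and the move leaves $c(v)=0=c'(v)$. If it goes to the parent, insert at most one letter $a^{\pm1}$ before it, to give $c(v)$ the value $c'(v)$. At the end, one more letter corrects the lamp at $q'$. We have reached $x'$ with at most
\[
4\|S\|+\sum_v d_B(b(v),b'(v))+1\leqslant5D(x,x')
\]
letters.
\end{proof}

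\begin{lemma}\label{lem:amenable}
The group $H$ is (locally finite)-by-cyclic. If $B$ is elementary amenable, so is $G_B$.
\end{lemma}

\begin{proof}
Each $g\in H$ shifts the level by a constant, which defines a homomorphism $H\to\Z$. Take finitely many elements of its kernel. For $j$ large, each of these elements $g$ fixes $o_{-j}$ and has $\pi_g$ supported in the finite set $P=\{v\in T_{o_{-j}}:h(v)\leqslant j\}$. The elements of $H$ with these two properties preserve $P$ and form a subgroup. This subgroup is finite, because $g$ is determined by $g(o)\in P$ and $\pi_g$. The second assertion follows from the first.
\end{proof}

\section{Expansion}

We first show that expansion is necessary, and deduce the lower bound in Theorem \ref{thm:log}. We then produce the expanding spaces needed in Section \ref{sec:storage}.

\subsection{A necessary condition}

\begin{proposition}\label{prop:necessary}
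Let $G$ and $G'$ be finitely generated groups, with $G'$ non-amenable, and let $f:G\to G'$ be an $O(u)$-SBE. Then $G$ is $u$-expanding.
\end{proposition}

\begin{proof}
Let $f':G'\to G$ be an $O(u)$-SBE with $d(f'f(x),x)=O(u(|x|))$. By F{\o}lner's criterion there is $\eta>0$ such that $\#\Nb_\ell(F')\geqslant e^{\eta\ell}\#F'$ for all finite $F'\subset G'$ and all integers $\ell\geqslant0$.

Let $F\subset G(r)$ be nonempty, and let $k\geqslant u(r)$ be an integer. Set $\ell=Ak$, where the positive integer $A$ will be chosen below, and $F'=\Nb_\ell(f(F))$. Implied constants are independent of $r$, $k$, $F$ and $A$. We have $F'\subset G'(r')$ with $r'=O(r+1)+\ell$, so that $u(r')=O(k+u(\ell))$.

The fibers of $f$ on $G(r)$ have diameter $O(u(r))$, and those of $f'$ on $G'(r')$ have diameter $O(u(r'))$. Balls in $G$ and $G'$ grow at most exponentially, so there is a constant $\kappa$ with
\[
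\log\#f'(F')\geqslant\log\#F+\eta\ell-\kappa k-\kappa u(\ell).
\]
Choose $\kappa'\geqslant0$ such that $\kappa u(\ell)\leqslant\eta\ell/2+\kappa'$ for all $\ell$. Then fix $A$ with $\eta A/2\geqslant\kappa+\kappa'+\log2$. We get $\#f'(F')\geqslant2^k\#F$.

Finally, let $y\in F'$ be within distance $\ell$ of $f(x)$, where $x\in F$. Then
\[
d(f'(y),x)=O(\ell+u(r')+u(r))=O(Ak).
\]
Hence $f'(F')\subset\Nb_{Kk}(F)$ for a constant $K$.
\end{proof}

Suppose that $G$ is $u$-expanding with constant $K$, and that $F\subset G(r)$ is nonempty. Taking $k=\lceil u(r)\rceil+1\geqslant2$ in Definition \ref{def:expanding}, we see that
\begin{equation}\label{eq:folner}
\#\Nb_m(F)\leqslant3\,\#F\quad\Longrightarrow\quad u(r)\geqslant m/K-2 .
\end{equation}

\begin{lemma}\label{lem:sharp}
If $H$ is $u$-expanding, then $\log r=O(u(r))$.
\end{lemma}

\begin{proof}
Identify $H$ with $X_{\{1\}}$ by Lemma \ref{lem:model}. Let $m\geqslant1$ and $P=\{v\in T_o:h(v)\leqslant3m\}$. For $0\leqslant j\leqslant3m$, let $\Omega_j$ be the set of points whose position lies in $P$ and has level $j$, and whose lamps are supported in $P$. There are $3^j$ such positions, and each forces $j$ lamps of $P$ to be off. Thus $\#\Omega_j=3^{\#P}$ for every $j$.

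Let $F$ be the union of the $\Omega_j$ for $m\leqslant j\leqslant2m$. Starting from $F$, a word of length at most $m$ keeps the position in $P$ and only changes lamps in $P$. So in the word metric
\[
\#\Nb_m(F)\leqslant(3m+1)3^{\#P}\leqslant3\,\#F .
\]
The points of $F$ have word length at most $10\,\#P\leqslant5\cdot3^{3m+1}$. By \eqref{eq:folner}, $u(5\cdot3^{3m+1})\geqslant m/K-2$ for all $m$. The lemma follows because $u$ is nondecreasing.
\end{proof}

\begin{remark}\label{rem:depends}
No amenable group is $u$-expanding for all unbounded $u$. Indeed, an amenable group $G$ has nonempty subsets $F_m\subset G(r_m)$ with $\#\Nb_m(F_m)\leqslant3\#F_m$, and we may assume that $r_{m+1}\geqslant2r_m\geqslant2$. The function equal to $1$ on $[0,r_1]$ and to $\sqrt m$ on $(r_{m-1},r_m]$ is admissible and unbounded, and it contradicts \eqref{eq:folner}.
\end{remark}

\subsection{Lamp configurations on a rooted tree}

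\begin{lemma}\label{lem:logexp}
For every $B$, the space $R_B$ is $u$-expanding for $u(r)=\log_2(2+r)$.
\end{lemma}

\begin{proof}
Let $F\subset R_B(r)$ and $k\geqslant u(r)$, so that $r+1<2^k$. An element of $F$ has at most $r$ nonzero $C$-lamps. Modify it by choosing a vertex of level $2k$ in $T_o$ whose $C$-lamp is $0$, and setting this lamp to $1$. This moves it by $2k+1\leqslant3k$, and there are at least $9^k-2^k\geqslant4^k$ choices. A configuration obtained in this way has fewer than $2^k$ nonzero $C$-lamps, so it arises from fewer than $2^k$ elements of $F$. Hence $\#\Nb_{3k}(F)\geqslant2^k\#F$.
\end{proof}

\begin{lemma}\label{lem:inherit}
If $B$ is $u$-expanding, so is $R_B$.
\end{lemma}

\begin{proof}
Partition $R_B$ by fixing all the lamps except $b(o)$. By \eqref{eq:D}, each class is isometric to $B$ through $b(o)$, and its intersection with $R_B(r)$ is sent into $B(r)$. Apply the hypothesis in each class and add up.
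\end{proof}

\subsection{Amenable groups with prescribed expansion}

Amenable groups with arbitrarily large F{\o}lner functions were constructed by Erschler \cite{Erschler}. We need a single constant $K$ that works at all scales. A diagonal product of the type studied by Brieussel and Zheng \cite{BZ} provides it, and we give the verification.

\begin{lemma}\label{lem:B}
For every unbounded admissible $u$ there is a finitely generated, elementary amenable, $u$-expanding group $B$.
\end{lemma}

\begin{proof}
For $n\geqslant0$ choose an integer $r_n$ with $u(r_n)>2^n$. By residual finiteness, $\Free=\langle\alpha,\beta\rangle$ has a finite quotient $\Gamma_n$ into which its ball of radius $r_n+1$ injects. Let $B$ be the subgroup of $\prod_{n\geqslant0}(\Gamma_n\wr\Z)$ generated by three elements $\tau,\hat\alpha,\hat\beta$. Their $n$-th components are, respectively, the generator of $\Z$, the lamp $\alpha$ at site $0$, and the lamp $\beta$ at site $2^n$.

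The kernel of the natural map $B\to\Z$ is generated by the elements $\tau^i\hat\alpha\tau^{-i}$ and $\tau^i\hat\beta\tau^{-i}$. Consider those with $|i|\leqslant m$. In a component with $2^n>2m$ they are supported at distinct sites, so they commute. In each of the finitely many other components they generate a finite group. Hence the kernel is locally virtually abelian, and $B$ is elementary amenable.

Let $F\subset B(r)$ and let $k\geqslant u(r)$ be an integer. Choose $n$ with $k\leqslant2^n<2k$. Then $r<r_n$. For each $\gamma=(\gamma_0,\dots,\gamma_{k-1})\in\{\alpha^{\pm1},\beta^{\pm1}\}^k$, fix an element $g_\gamma\in B$ of length at most $7k$ whose $n$-th component has position $0$, lamp $\gamma_i$ at site $i$ for $0\leqslant i<k$, and no other lamps. To obtain it, go from $0$ to $k-1$ and back, writing the letters $\alpha^{\pm1}$. Then go from $0$ to $-2^n$ and back, writing the letters $\beta^{\pm1}$.

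Let $y\in F$, and let $p\in\Z$ be its position. In the $n$-th component of $y$, the lamp at site $p+i$ is the image of a unique reduced word $\omega_i$ of length at most $r$. For at least $3^k$ tuples $\gamma$, all the words $\omega_i\gamma_i$ are reduced. For such a tuple, the $n$-th component of $yg_\gamma$ determines $p$ and the reduced words $\omega_i\gamma_i$, because these have length at most $r_n+1$. So $yg_\gamma$ determines $\gamma$, and then $y$. Therefore $\#\Nb_{7k}(F)\geqslant3^k\#F$.
\end{proof}

\section{Storing the lamps of a ray}\label{sec:storage}

The equivalences in Theorems \ref{thm:log} and \ref{thm:slow} both come from the following statement.

\begin{theorem}\label{thm:main}
Let $u$ be an unbounded admissible function, and let $B$ be a finitely generated group such that $R_B$ is $u$-expanding. Then there is a bijection $\Phi:Y_B\to X_B$ which preserves positions and is an $O(u)$-SBE.
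\end{theorem}

\begin{proof}[Sketch of proof]
\renewcommand{\qedsymbol}{}
Extend the ray above the position to a line, and cut the line into dyadic intervals. The lamps in a subtree hanging from the middle of an interval $I$ form a point of $R_B$. If this point is not too far from the base-point, expansion lets it absorb all the lamps of $I$ at cost $O(\#I)$.

We do this only when the two halves of $I$ have not both succeeded, and in that case their attempts are discarded. Each lamp is thus paid for at a single scale. The result is a family of partial bijections, each extending those of the two halves (\ref{subsec:finite}). On a configuration of size $r$, the intervals of length about $u(r)$ all succeed (\ref{subsec:infinite}). So $\Phi$ acts independently on stretches of that length, with a cost proportional to the length. This gives the required inequalities (\ref{subsec:tree}).
\end{proof}

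Until the end of \ref{subsec:tree} we fix $u$ and $B$ as in the theorem, and we rescale $u$ so that $u(0)=1$. Write $R=R_B$, denote its base-point by $0$, and let $K$ be the constant of Definition \ref{def:expanding}. The sets
\[
L_n=\{s\in R:u(|s|)\leqslant2^n\}
\]
contain $0$, increase with $n$ and exhaust $R$. They are finite because $u$ is unbounded. Taking $k=2^{n+2}$ in Definition \ref{def:expanding} gives
\begin{equation}\label{eq:expansion}
\#\Nb_{4K2^n}(F)\geqslant16^{2^n}\,\#F\qquad\text{for all }F\subset L_n .
\end{equation}

\subsection{Finite sequences}\label{subsec:finite}

Let $E=C\times C$ and $E^-=\{0\}\times C$. The first coordinate of $E$ will be a lamp to switch off. The second is a spare lamp, which ensures that the sets $U,V$ below have at least two elements.

Define $W_0=E$ and $W_n=W_{n-1}\times R\times W_{n-1}$. An element of $W_n$ is a sequence
\[
w=(e_0,s_0,e_1,s_1,\dots,s_{2^n-2},e_{2^n-1}),\qquad e_j\in E,\quad s_j\in R .
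\]
We call $(s_j)_j$ the \emph{body} of $w$. For $n\geqslant1$ we call $s_{2^{n-1}-1}$ its \emph{middle entry}. Give $W_n$ the metric
\[
\#\{j:e_j\neq e'_j\}+\sum_jD(s_j,s'_j),
\]
and denote by $0$ the sequence whose entries are all zero.

For $0\leqslant k\leqslant2^n$, let $W_{n,k}\subset W_n$ consist of the sequences with $e_j\in E^-$ for all $j<k$. For $n\geqslant1$ put $k'=\min\{k,2^{n-1}\}$ and $k''=k-k'$, so that
\[
W_{n,k}=W_{n-1,k'}\times R\times W_{n-1,k''} .
\]

\begin{lemma}\label{lem:finite}
Let $K_1=8K+1$. There are partial bijections $\Theta_{n,k}$ from $W_n$ to $W_{n,k}$ such that
\begin{enumerate}
\item $\Theta_{n,0}$ is the identity of $W_n$;
\item $\Theta_{n,k}$ moves points by at most $K_12^n$;
\end{enumerate}
and, for $n\geqslant1$,
\begin{enumerate}
\setcounter{enumi}{2}
\item $\Theta_{n,k}$ extends $\Theta_{n-1,k'}\times\mathrm{id}_R\times\Theta_{n-1,k''}$;
\item every element of $W_n$, resp.\ of $W_{n,k}$, whose middle entry is in $L_n$ belongs to the domain, resp.\ to the range, of $\Theta_{n,k}$;
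\item $\Theta_{n,k}(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a body \emph{settled} for $\Theta_{n,k}$ if the domain contains all the elements of $W_n$ with this body, and the range contains all the elements of $W_{n,k}$ with this body. Call it \emph{open} if both of these conditions fail. We construct $\Theta_{n,k}$ by induction on $n$, with the additional property
\begin{equation}\label{eq:dichotomy}
\text{every body is either settled or open.}
\end{equation}

For $n=0$ the only body is the empty one. Let $\Theta_{0,0}$ be the identity, and let $\Theta_{0,1}$ be the empty map. The body is settled in the first case and open in the second.

Let $n\geqslant1$, and put $\Theta'=\Theta_{n-1,k'}$ and $\Theta''=\Theta_{n-1,k''}$. We start from $\Theta'\times\mathrm{id}_R\times\Theta''$ and extend it separately for each pair of bodies $(\sigma',\sigma'')$ of the two halves.

If $\sigma'$ is settled for $\Theta'$ and $\sigma''$ is settled for $\Theta''$, then all the bodies $(\sigma',s,\sigma'')$ are already settled. We add nothing in this case.

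Otherwise one of the two is open, by \eqref{eq:dichotomy}. Among the pairs with bodies $(\sigma',\sigma'')$, let
\begin{itemize}
\item $U$ be the set of those in $W_{n-1}\times W_{n-1}$ outside the domain of $\Theta'\times\Theta''$;
\item $V$ be the set of those in $W_{n-1,k'}\times W_{n-1,k''}$ outside the range of $\Theta'\times\Theta''$.
\end{itemize}
The open half has an element outside the domain and an element outside the range. Each can be paired with any element of the other half having the prescribed body, and there are at least three of these, even in $W_{n-1,k'}$ or $W_{n-1,k''}$. Hence
\[
3\leqslant\#U,\ \#V\leqslant9^{2^n}.
\]
The elements with a body of the form $(\sigma',s,\sigma'')$ that are not yet in the domain form a copy of $U\times R$. Those not yet in the range form a copy of $V\times R$. By \eqref{eq:expansion}, Lemma \ref{lem:matching} applies with $L=L_n$ and $\Delta=4K2^n$. We add the partial bijection that it provides. If $n=1$, then $\Theta'$ is the empty map in the present case, so $U$ and $V$ contain the zero pair, and we take this pair as $\xi_0$ and $\eta_0$.

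The added maps preserve $(\sigma',\sigma'')$, so their domains are pairwise disjoint, and so are their ranges. We have thus defined a partial bijection $\Theta_{n,k}$ satisfying (3). In the second case above, the body $(\sigma',s,\sigma'')$ is settled if $s\in L_n$ and open if $s\notin L_n$, by Lemma \ref{lem:matching}(2) and (3). This proves (4) and \eqref{eq:dichotomy}.

The product map moves points by at most $2K_12^{n-1}$. An added map changes at most $2^n$ entries $e_j$, moves the middle entry by at most $8K2^n$, and keeps the other entries $s_j$. This proves (2). If $k=0$, nothing is added, which proves (1). Finally, (5) holds for $n=1$ by (1) and our choice of $\xi_0,\eta_0$. It follows for $n\geqslant2$ from (3).
\end{proof}

\subsection{Infinite sequences}\label{subsec:infinite}

Let $W$ be the set of sequences $w=(e_j,s_j)_{j\in\Z}$ in $E\times R$ with finitely many nonzero terms. For $m\in\Z$, let $W^m\subset W$ consist of those with $e_j\in E^-$ for all $j<m$.

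A \emph{dyadic interval} of length $2^N$ is a set of integers $I=\{2^Ni,\dots,2^N(i+1)-1\}$. Let $w_I\in W_N$ be the portion of $w$ that runs from $e_{\min I}$ to $e_{\max I}$. The entries $s_{\max I}$ lie between consecutive portions. Say that an integer $N\geqslant1$ is \emph{sufficient} for $w$ if $s_j\in L_N$ for all $j$. All large integers are sufficient for a given $w$.

Fix $m$, and set $k(I)=\#\{j\in I:j<m\}$. Given $w\in W$ and $N$ sufficient for $w$, define $\Theta^m(w)$ by
\begin{equation}\label{eq:Theta}
\Theta^m(w)_I=\Theta_{N,k(I)}(w_I)\qquad\text{for all dyadic intervals $I$ of length }2^N,
\end{equation}
leaving the entries $s_{\max I}$ unchanged.

\begin{lemma}\label{lem:infinite}
The sequence $\Theta^m(w)$ does not depend on $N$, and $\Theta^m$ is a bijection $W\to W^m$. Its inverse at $w\in W^m$ is given by \eqref{eq:Theta} with $\Theta_{N,k(I)}^{-1}$ in place of $\Theta_{N,k(I)}$, for any $N$ sufficient for $w$.
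\end{lemma}

\begin{proof}
We use Lemma \ref{lem:finite}. By (4), the right-hand side of \eqref{eq:Theta} is defined. By (5), the resulting sequence has finitely many nonzero terms, so it lies in $W^m$. By (3), it does not change when $N$ is replaced by $N+1$. The same arguments show that the inverse partial bijections define a map $W^m\to W$. The two maps are inverse to each other, as one sees by choosing $N$ sufficient for both a sequence and its image.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:tree}

To a vertex $q$ we attach a line $(v_j)_{j\in\Z}$, with $h(v_j)=j$. For $j\leqslant h(q)$, let $v_j$ be the vertex of level $j$ such that $q\in T_{v_j}$. For $j\geqslant h(q)$, let $v_{j+1}=v_j0$. If $v_{j+1}=v_jz$, denote the two other children of $v_j$ by
\[
v'_j=v_j(z+1),\qquad v''_j=v_j(z+2).
\]
The sets $\{v_j\}$, $\{v''_j\}$ and $T_{v'_j}$, for $j\in\Z$, are pairwise disjoint.

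For $x=(q,c,b)\in Y_B$, let $w(x)=(e_j,s_j)_j\in W$ be given by
\[
e_j=\bigl(c(v_j),c(v''_j)\bigr),\qquad s_j=(c,b)|_{T_{v'_j}} .
\]
Here $s_j$ is viewed as a point of $R$ through the identification of $T_{v'_j}$ with $T_o$. For fixed $q$, the point $x$ is freely determined by $w(x)$ and by the lamps that do not appear in $w(x)$. Moreover $x\in X_B$ if and only if $w(x)\in W^{h(q)}$.

Define $\Phi(x)$ by replacing $w(x)$ with $\Theta^{h(q)}(w(x))$, and keeping the position and all other lamps. By Lemma \ref{lem:infinite}, $\Phi$ is a bijection $Y_B\to X_B$. It fixes $x_0$, by Lemma \ref{lem:finite}(5).

We record that
\begin{equation}\label{eq:size}
|s_j|\leqslant|x|\qquad\text{for all }j .
\end{equation}
Indeed, $S(x,x_0)$ contains $q$, which is outside $T_{v'_j}$. It therefore contains the segment from $v'_j$ to each vertex of $T_{v'_j}$ that carries a nontrivial lamp.

\begin{lemma}\label{lem:estimate}
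Let $\lambda=2K_1+11$. For all $x,x'\in Y_B$,
\[
D(\Phi(x),\Phi(x'))\leqslant\lambda D(x,x')+4\lambda\,u(|x|\vee|x'|).
\]
The same inequality holds for $\Phi^{-1}$ and all $x,x'\in X_B$.
\end{lemma}

\begin{proof}
Let $q,q'$ be the positions of $x,x'$, and let $r=|x|\vee|x'|$. Let $N\geqslant1$ be the least integer with $2^N\geqslant u(r)$, and put $\Lambda=2^N$. Then $\Lambda\leqslant2u(r)$. By \eqref{eq:size}, $N$ is sufficient for both $w(x)$ and $w(x')$.

Let $p$ be the vertex of least level in $S(x,x')$, so that $S(x,x')\subset T_p$. Let $i$ be the largest multiple of $\Lambda$ with $i\leqslant h(p)$. The lines attached to $q$ and $q'$ coincide at all levels up to $h(p)$. Let $T^*=T_{v_i}$. This subtree contains $S(x,x')$, so the lamps of $x$ and $x'$ agree outside $T^*$. For either line, the entries of index $j<i$ are read outside $T^*$, and those of index $j\geqslant i$ are read inside $T^*$.

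\emph{Outside $T^*$.} For $j<i$, the vertices $v_j,v'_j,v''_j$ and the entries $e_j,s_j$ are the same for $x$ and $x'$. The set $\{j:j<i\}$ is a union of dyadic intervals $I$ of length $\Lambda$. For these, $k(I)=\Lambda$ whether $m=h(q)$ or $m=h(q')$. By \eqref{eq:Theta}, the lamps of $\Phi(x)$ and $\Phi(x')$ agree outside $T^*$.

Let $\tilde x\in Y_B$ have position $q$, the lamps of $\Phi(x)$ on $T^*$, and the lamps of $x$ elsewhere. Define $\tilde x'$ in the same way. The lamps of $\tilde x$ and $\tilde x'$ also agree outside $T^*$. Hence, by \eqref{eq:D},
\begin{equation}\label{eq:tilde}
D(\Phi(x),\Phi(x'))=D(\tilde x,\tilde x')\leqslant D(\tilde x,x)+D(x,x')+D(x',\tilde x').
\end{equation}

\emph{Inside $T^*$.} Let $\ell$ be the least multiple of $\Lambda$ such that $i+\ell\geqslant h(q)$. Since $h(q)-h(p)\leqslant\|S(x,x')\|$,
\[
0\leqslant\ell\leqslant D(x,x')+2\Lambda\leqslant D(x,x')+4u(r).
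\]
The dyadic intervals of length $\Lambda$ contained in $\{j:j\geqslant i+\ell\}$ have $k(I)=0$, and nothing changes on them. Thus the entries $\tilde e_j,\tilde s_j$ of $w(\tilde x)$ can differ from those of $w(x)$ only for $i\leqslant j<i+\ell$. This range consists of $\ell/\Lambda$ dyadic intervals of length $\Lambda$, so Lemma \ref{lem:finite}(2) gives
\[
\sum_jD(s_j,\tilde s_j)\leqslant K_1\ell .
\]
The tree $S(x,\tilde x)$ is contained in the union of
\begin{itemize}
\item the segment from $v_i$ to $v_{i+\ell}$, which contains $q$;
\item the $2\ell$ edges joining $v_j$ to $v'_j$ and to $v''_j$, for $i\leqslant j<i+\ell$;
\item the copies of the trees $S(s_j,\tilde s_j)$ inside the $T_{v'_j}$.
\end{itemize}
At most $2\ell$ lamps change at the vertices $v_j$ and $v''_j$. Therefore
\[
D(x,\tilde x)\leqslant3\ell+2\ell+\sum_jD(s_j,\tilde s_j)\leqslant(K_1+5)\bigl(D(x,x')+4u(r)\bigr).
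\]
The same bound holds for $D(x',\tilde x')$, and \eqref{eq:tilde} gives the inequality for $\Phi$.

By Lemma \ref{lem:infinite}, $\Phi^{-1}$ is computed by the same rule from the maps $\Theta_{N,k}^{-1}$, with any $N$ sufficient for its argument. These maps also satisfy (1) and (2) of Lemma \ref{lem:finite}. So the argument applies to $\Phi^{-1}$ without change.
\end{proof}

Taking $x'=x_0$ in Lemma \ref{lem:estimate} gives $|\Phi(x)|=O(|x|+1)$, and hence $u(|\Phi(x)|)=O(u(|x|))$. The inequality for $\Phi^{-1}$, applied to $\Phi(x)$ and $\Phi(x')$, then yields
\[
D(x,x')\leqslant\lambda D(\Phi(x),\Phi(x'))+O\bigl(u(|x|\vee|x'|)\bigr).
\]
Together with the inequality for $\Phi$ and the surjectivity of $\Phi$, this shows that $\Phi$ is an $O(u)$-SBE. By symmetry, so is $\Phi^{-1}$. This proves Theorem \ref{thm:main}. \qed

\subsection{Proofs of Theorems \ref{thm:log} and \ref{thm:slow}}

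Recall that $X_B$ is biLipschitz to $G_B$ by Lemma \ref{lem:model}, and that $Y_B$ is biLipschitz to $(C\times B)\wr\Free$.

Take $B=\{1\}$, so that $G_B=H$. By Lemma \ref{lem:logexp} and Theorem \ref{thm:main}, $\Phi^{-1}$ is a bijective $O(\log)$-SBE from $H$ to $C\wr\Free$. Conversely, suppose that $H$ is $O(u)$-SBE to a non-amenable finitely generated group. Then $H$ is $u$-expanding by Proposition \ref{prop:necessary}, and $\log r=O(u(r))$ by Lemma \ref{lem:sharp}. This proves Theorem \ref{thm:log}.

Now let $u$ be any unbounded admissible function, and take $B$ as in Lemma \ref{lem:B}. The space $R_B$ is $u$-expanding by Lemma \ref{lem:inherit}. Theorem \ref{thm:main} then gives a bijective $O(u)$-SBE from $G=G_B$ to $G'=(C\times B)\wr\Free$. The group $G$ is finitely generated and elementary amenable by Lemmas \ref{lem:model} and \ref{lem:amenable}, while $G'$ contains $\Free$. This proves Theorem \ref{thm:slow}. \qed

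\end{document}
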